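\documentclass[11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\nn}{\nonumber}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\MP}{M_\mathrm{P}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tp}{\mathrm{T}}

\title{Ghost-free coupling of matter to the massless mode in bimetric and multi-vielbein theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Matter can be made to interact only with the massless spin-2 mode of bimetric theory by coupling it to a linear combination of the vielbeins. This coupling is believed to revive the Boulware-Deser ghost and has therefore been used only below a cut-off. We show that there is an exception. If the vielbeins are unconstrained and the interaction potential is the determinant of the same linear combination, the full nonlinear theory possesses the constraints that remove the ghost. This holds for any number $\cN$ of vielbeins and for minimally coupled bosonic matter. We obtain the constraints and their algebra without an ansatz or an expansion and find $2+5(\cN-1)$ gravitational degrees of freedom. After fixing $\cN-1$ parameters, the action equals that of general relativity plus a term which contains no matter fields and is at least quadratic in the massive modes. Matter then leaves these modes unexcited at every order. For two vielbeins we also prove the converse: every other bimetric potential loses the constraint.}

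\begin{document}
\maketitle
\flushbottom

\section{Introduction and summary of results}

Generic interactions among spin-2 fields propagate an additional scalar mode, the Boulware-Deser ghost~\cite{BD}. The potential of~\cite{dRGT} avoids this mode~\cite{HR1}, and it continues to do so when both metrics are dynamical~\cite{HR2,HR3,HL}. The resulting bimetric theory contains one massless and one massive spin-2 field. Each of its two metrics is a mixture of these mass eigenstates~\cite{HSvS}, so matter that is minimally coupled to one metric feels both. Minimal coupling of the same matter to both metrics brings back the ghost~\cite{YDT,dRHR1}.

A better behaved option is to couple matter to a composite metric whose vielbein is a linear combination of the two original ones~\cite{dRHR1,NM}. Schmidt-May~\cite{SM} showed that, with one parameter fixed, this theory has proportional solutions that obey Einstein's equations with sources. Around them, matter fluctuations couple only to the massless mode, so that the theory is degenerate with general relativity up to linear order. The massive sector on such backgrounds has since been studied in~\cite{KLLR}.

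The weakness of this result is that the underlying theory has the ghost. In the metric formulation, which was used in~\cite{SM}, the required constraint is lost beyond the decoupling limit~\cite{dRHR1,dRHR2}. Hinterbichler and Rosen~\cite{HiRo2} observed that the formulation with unconstrained vielbeins is a different theory, with a Hamiltonian that is linear in all lapses and shifts. De Rham and Tolley~\cite{dRT} then showed, for a particular mass term, that eliminating the Lorentz rotations destroys this linearity. They concluded that the vielbein coupling always has a ghost in more than two dimensions. L\"uben and Schmidt-May~\cite{LSM} recovered the vielbein coupling, together with a determinant potential, as the lowest order of a ghost-free trimetric theory. That completion adds a series of higher-order matter terms, which were regarded as necessary for removing the ghost and which change the matter coupling away from its form in general relativity. The determinant potential was extended to $\cN$ vielbeins in~\cite{HSM}. Its constraints were analysed in~\cite{FH1}, where those that remove the ghost momenta were obtained using an equal-boost ansatz. In this theory, too, a matter field is currently allowed to couple to only one vielbein~\cite{FH2}.

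\vspace{10pt}

Here we show that a coupling to the massless mode alone is compatible with the absence of the Boulware-Deser ghost, with no correction terms. Our findings are the following.
\begin{itemize}

\item Let minimally coupled bosonic matter interact with $u=\sum_Ia_Ie_I$, a positive combination of $\cN$ unconstrained vielbeins, and let the potential be $\lambda\det u$. Then the nonlinear theory has four first-class and $2(\cN-1)$ second-class constraints and propagates $2+5(\cN-1)$ gravitational degrees of freedom. This holds on the open region of phase space defined by the regularity conditions (R1)--(R3) of section~\ref{constraints}. In the absence of matter, it gives a constraint analysis of the theory of~\cite{HSM} for arbitrary boosts.

\item If the bare cosmological constants obey $\cN-1$ relations, every solution of general relativity with matter solves this ghost-free theory. The massive fields are not sourced by matter or by the massless field at any order in perturbations. The Planck mass, the cosmological constant and the spin-2 mass remain free. We verify the regularity conditions for flat space and for spatially flat cosmologies.

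\item For $\cN=2$ the choice of potential is forced. Within the five-parameter bimetric family, any potential that is not $\lambda\det u$ plus cosmological terms loses the constraint, already for a free scalar field. The mass term used in~\cite{dRT} is not of the determinant form, so there is no conflict with the calculation performed there.

\end{itemize}

\vspace{10pt}

The two-vielbein action that we study appeared in~\cite{LSM} as a low-energy approximation; what is new is its constraint structure. We use two earlier ideas. One is the linearity in the time components of the vielbeins~\cite{HiRo1,HiRo2}. The other is a combination of the constraints of general relativity with vanishing Poisson brackets, which Brown and Kucha\v{r} found in their study of dust~\cite{BK}.

Section~\ref{review} introduces the action and section~\ref{constraints} derives its constraints. The relation to general relativity is established in section~\ref{prop}, and the other bimetric potentials are excluded in section~\ref{converse}. Section~\ref{discussion} discusses the scope of the results. Two appendices contain the longer calculations.

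\section{Review of the composite matter coupling}\label{review}

We work in four dimensions with signature $(-,+,+,+)$. Lorentz indices are $A,B,\ldots$, spatial coordinate indices are $i,j,\ldots$, and a dot between two Lorentz vectors denotes contraction with $\eta_{AB}$. The label $I=1,\ldots,\cN$ is summed only where indicated. From vielbeins $e_{I\mu}^A$ and constants $a_I>0$ we form
\begin{equation}
g_I=e_I^\tp\eta\, e_I\,,\qquad u=\sum_Ia_Ie_I\,,\qquad G=u^\tp\eta\, u\,.
\end{equation}
The action to be studied is
\begin{equation}\label{act}
S=\sum_I\frac{m_I^2}{2}\int\dd^4x\,\sqrt{-g_I}\,\big(R(g_I)-2\Lambda_I\big)-\lambda\int\dd^4x\,\det u+S_\mathrm{m}[G,\phi]\,.
\end{equation}
All sixteen components of each vielbein are varied. The action is invariant under diffeomorphisms and under local Lorentz transformations that act on all vielbeins together.

For $\cN=2$ we write $e=e_1$, $\ell=e_2$, $a=a_1$ and $b=a_2$. The general bimetric potential in vielbein form is~\cite{HiRo1}
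\begin{equation}\label{genpot}
V=\det e\,\sum_{n=0}^4\beta_nE_n(e^{-1}\ell)\,,
\end{equation}
where $E_n$ are the elementary symmetric polynomials. The parameters $\beta_0$ and $\beta_4$ multiply cosmological terms. Hence~\eqref{act} describes the bimetric models with
\begin{equation}\label{rankone}
(\beta_1,\beta_2,\beta_3)=\lambda\,(a^3b,\,a^2b^2,\,ab^3)\,.
\end{equation}
The metric formulation of~\cite{dRHR1,SM} is obtained by requiring $e^\tp\eta\,\ell$ to be symmetric, which gives $G=a^2g_1+2ab\,g_1\sqrt{g_1^{-1}g_2}+b^2g_2$. In vacuum this symmetry follows from the equations of motion, but with matter it generally does not~\cite{HiRo2}. We do not impose it.

With $T^{\mu\nu}=\frac{2}{\sqrt{-G}}\frac{\delta S_\mathrm{m}}{\delta G_{\mu\nu}}$ and the Einstein tensor $\mathcal{G}^{\mu\nu}$, the vielbein equations are
\begin{equation}\label{eom}
\frac{m_I^2}{a_I}\,\det e_I\,\big(\mathcal{G}^{\mu\nu}(g_I)+\Lambda_Ig_I^{\mu\nu}\big)\,e^A_{I\nu}=\det u\,\big(T^{\mu\nu}-\lambda G^{\mu\nu}\big)\,u^A_\nu\,.
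\end{equation}
The right-hand side does not depend on $I$. This property is special to the determinant potential and is the origin of the constraints found below.

We now recall the canonical form of the individual terms. Let $N_I$, $N_I^i$ and $\gamma_{Iij}$ be the lapse, shift and spatial metric of $g_I$. The corresponding Einstein-Hilbert term has the Hamiltonian density $N_I\cR_I+N_I^i\cR_{Ii}$. Suppressing the label $I$,
\begin{equation}
\cR=\frac{m^2}{2}\sqrt{\gamma}\,\big(K_{ij}K^{ij}-K^2-{}^{(3)}\!R+2\Lambda\big)\,,\qquad \cR_i=-2\gamma_{ij}\nabla_k\pi^{jk}\,,
\end{equation}
where $K_{ij}=\frac{2}{m^2\sqrt\gamma}(\pi_{ij}-\frac12\pi\gamma_{ij})$ and $\pi^{ij}$ is conjugate to $\gamma_{ij}$. We write $F[f]=\int\dd^3x\,fF$ for smearing with a function of compact support. The standard brackets are~\cite{Teit}
\begin{align}
\{\cR[f],\cR[\tilde f]\}&=\int\dd^3x\,\gamma^{ij}\cR_j\,(f\partial_i\tilde f-\tilde f\partial_if)\,,\nn\\
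\{\gamma_{ij},\cR[f]\}&=2fK_{ij}\,,\qquad\qquad \{Y,\cR_i[f^i]\}=\mathcal{L}_{\vec f}\,Y\,,\label{dirac}
\end{align}
for any tensor or tensor density $Y$ built from $\gamma$ and $\pi$.

Let $N$, $N^i$ and $\sigma_{ij}$ be the lapse, shift and spatial metric of $G$. By minimally coupled bosonic matter we mean a sector for which the last two terms in~\eqref{act} have a Hamiltonian density $NH+N^iH_i$ with the usual properties. The scalar density $H$, which includes the term $\lambda\sqrt\sigma$, contains no derivatives of $\sigma_{ij}$. The densities $H_i$ are independent of $\sigma_{ij}$ and generate spatial diffeomorphisms of the matter variables. At fixed $\sigma_{ij}$,
\begin{equation}\label{matalg}
\{H[f],H[\tilde f]\}=\int\dd^3x\,\sigma^{ij}H_j\,(f\partial_i\tilde f-\tilde f\partial_if)\,.
\end{equation}
Scalar fields with arbitrary potentials and Yang-Mills fields belong to this class. The Gauss constraints of the latter commute with all the constraints below and will be left implicit.

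\section{Derivation of the constraints}\label{constraints}

The canonical variables are the $12\cN$ functions $(\gamma_I,\pi_I)$ and the matter variables. Lapses, shifts and the Lorentz frames of the vielbeins carry no time derivatives. The question raised in~\cite{dRT} is whether constraints survive once the frames have been eliminated. We first exhibit constraints that do not involve the frames at all, and then carry out the elimination.

\subsection{Constraints independent of the Lorentz frames}

Regard $e_{Ii}$ and $u_i$ as triples of Lorentz vectors, with future-directed unit normals $n_I$ and~$\nu$. The time components of the vielbeins are then
\begin{equation}
e_{I0}=N_In_I+N_I^ie_{Ii}\,,\qquad u_0=N\nu+N^iu_i\,.
\end{equation}
Define the Lorentz vectors
\begin{equation}\label{WP}
W_I=-\frac{1}{a_I}\big(\cR_I\,n_I-\gamma_I^{ij}\cR_{Ij}\,e_{Ii}\big)\,,\qquad P=H\nu-\sigma^{ij}H_j\,u_i\,.
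\end{equation}
They do not depend on any $e_{J0}$, and they satisfy $a_Ie_{I0}\cdot W_I=N_I\cR_I+N_I^i\cR_{Ii}$ and $-u_0\cdot P=NH+N^iH_i$. Since $u_0=\sum_Ia_Ie_{I0}$, the Hamiltonian density of~\eqref{act} is
\begin{equation}\label{ham}
\cH_\mathrm{tot}=\sum_Ia_I\,e_{I0}\cdot(W_I-P)\,.
\end{equation}
The $e_{I0}$ are Lagrange multipliers which impose $W_I=P$ for all $I$. These are the $\mu=0$ components of~\eqref{eom}. Our first regularity condition reads:
\begin{itemize}
\item[(R1)] The slices are spacelike for all $g_I$ and for $G$, the lapses and the determinants of the vielbeins $e_I$ and $u$ are positive, and $P$ is future-directed timelike.
\end{itemize}
Because $P^A=\sqrt\sigma\,(\lambda\nu^A-T^A{}_B\nu^B)$, the requirement on $P$ is automatic if $\lambda>0$ and the matter obeys the dominant energy condition.

The Lorentzian norm of $W_I$ is
\begin{equation}\label{rho}
\rho_I=\frac{1}{a_I}\sqrt{\cR_I^2-\gamma_I^{ij}\cR_{Ii}\cR_{Ij}}\,,
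\end{equation}
which depends on $\gamma_I$ and $\pi_I$ only. Equal vectors have equal norms, so
\begin{equation}\label{chi}
\chi_I\equiv\rho_I-\rho_1=0\,,\qquad I=2,\ldots,\cN\,.
\end{equation}
These $\cN-1$ equations contain no lapse, shift, boost, rotation or matter field. They restrict the canonical variables whatever the solution for the frames may be.

\subsection{Eliminating boosts and rotations}\label{elim}

Near the constraint surface each $W_I$ is future-directed timelike, so we can write
\begin{equation}
W_I=\rho_I\Big(\sqrt{1+\mathbf{k}_I^2}\,,\,\mathbf{k}_I\Big)\,.
\end{equation}
We use the three-vector $\mathbf{k}_I$ as the boost parameter of $e_I$. From~\eqref{WP} we have $W_I\cdot e_{Ii}=\cR_{Ii}/a_I$. In the rest frame of $W_I$, this fixes the component $e^0_{Ii}$, and $e_{Ii}\cdot e_{Ij}=\gamma_{Iij}$ fixes the other three up to a rotation. Thus $e_{Ii}=(v_{Ii},\bar e_{Ii})$ in this frame, with
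\begin{equation}\label{vq}
v_{Ii}=-\frac{\cR_{Ii}}{a_I\rho_I}\,,\qquad q_{Iij}=\gamma_{Iij}+v_{Ii}v_{Ij}\,,\qquad \bar e_I=O_I\sqrt{q_I}\,,\quad O_I\in SO(3)\,.
\end{equation}
The general $e_{Ii}$ is obtained by applying the boost $\mathbf{k}_I$. Hence $(\mathbf{k}_I,O_I)$ parametrize the Lorentz frame. This parametrization depends on the canonical variables, but it is an invertible redefinition of fields without time derivatives and leaves the symplectic term unchanged.

We fix the common Lorentz symmetry by $\mathbf{k}_1=0$ and $O_1=1$, and we trade $e_{10}$ for $N$ and $N^i$. Then~\eqref{ham} becomes
\begin{equation}\label{ham2}
\cH_\mathrm{tot}=(N\nu+N^iu_i)\cdot(W_1-P)+\sum_{I\geq2}a_I\,e_{I0}\cdot(W_I-W_1)\,.
\end{equation}
For $I\geq2$, the three spatial Lorentz components $\mathbf{e}_{I0}$ of $e_{I0}$ occur only in the term $a_I\rho_I\,\mathbf{e}_{I0}\cdot\mathbf{k}_I$. Their equations give $\mathbf{k}_I=0$. The equations of the $\mathbf{k}_I$ in turn determine $\mathbf{e}_{I0}$ algebraically, since $a_I\rho_I\neq0$. The pairs $(\mathbf{e}_{I0},\mathbf{k}_I)$ are therefore auxiliary fields and can be eliminated from the action.

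After this step $u_i=(U_i,\bar u_i)$, where
\begin{equation}\label{Uq}
U_i=\sum_Ia_Iv_{Ii}\,,\qquad \bar u=\sum_Ia_I\bar e_I\,,\qquad q\equiv\bar u^\tp\bar u\,,\qquad \sigma_{ij}=q_{ij}-U_iU_j\,.
\end{equation}
The $00$ component of $\eta^{AB}=-\nu^A\nu^B+\sigma^{ij}u_i^Au_j^B$ gives $\nu^0=\kappa\equiv\sqrt{1+\sigma^{ij}U_iU_j}$. The first term in~\eqref{ham2} is thus $N(H-\rho_1\kappa)+N^i(H_i-\rho_1U_i)$. By~\eqref{vq},
\begin{equation}\label{mom}
H_i-\rho_1U_i=\cD_i+\sum_{I\geq2}a_Iv_{Ii}\,\chi_I\,,\qquad \cD_i\equiv H_i+\sum_I\cR_{Ii}\,.
\end{equation}
In terms of the new multipliers $\xi_I=a_I(N^iv_{Ii}-e^0_{I0})$ we obtain
\begin{equation}\label{hamred}
\cH_\mathrm{tot}=N\cH+N^i\cD_i+\sum_{I\geq2}\xi_I\chi_I\,,\qquad \cH\equiv H-\rho_1\kappa\,.
\end{equation}

The rotations enter~\eqref{hamred} only through $\cH$. As $N\neq0$, their equations are
\begin{equation}\label{roteq}
\frac{\partial\cH}{\partial O_I}=0\,.
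\end{equation}
They are algebraic and contain none of the multipliers, so the obstruction of~\cite{dRT} is absent. We require:
\begin{itemize}
\item[(R2)] The Hessian of $\cH$ with respect to $O_2,\ldots,O_\cN$ is invertible at the solution of~\eqref{roteq} under consideration.
\end{itemize}
The implicit function theorem then gives the rotations as local functions of the canonical variables. From now on $\cH$ is evaluated on this solution. It is a scalar density, and~\eqref{hamred} is still linear in the $\cN+3$ multipliers $N$, $N^i$ and $\xi_I$.

We will not need the rotations explicitly, only the first derivatives of $\cH$. Regard $H-\rho_1\kappa$ as a function of $\rho_1$, $U_i$, $q_{ij}$ and the matter variables, and let
\begin{equation}\label{Bs}
B^i=\frac{\partial\cH}{\partial U_i}\,,\qquad s^{ij}=\frac{\partial\cH}{\partial q_{ij}}\,.
\end{equation}
A change of $\bar e_I$ produces $\delta\cH=2a_I\Tr(s\,\bar u^\tp\delta\bar e_I)$. By~\eqref{roteq} this vanishes for infinitesimal rotations of $\bar e_I$, including $I=1$ because of the invariance under common rotations. Hence $\bar e_Is\,\bar u^\tp$ is symmetric, and so is
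\begin{equation}\label{sI}
s_I\equiv a_I\,\bar e_I^{-1}\bar u\,s\,.
\end{equation}
It follows that $2a_I\Tr(s\,\bar u^\tp\delta\bar e_I)=\Tr(s_I\delta q_I)$. At fixed matter variables we therefore have
\begin{equation}\label{dH}
\delta\cH=-\kappa\,\delta\rho_1+\sum_I\big(a_IB^i\,\delta v_{Ii}+s_I^{ij}\,\delta q_{Iij}\big)\,.
\end{equation}

\subsection{Complete set of constraints}\label{complete}

Each $\chi_I$ removes only half of a ghost. To find the other half we need the time evolution of the constraints. Within each Einstein-Hilbert sector, the variables~\eqref{rho} and~\eqref{vq} obey
\begin{equation}\label{flow}
\{\rho_I,\rho_I[f]\}=0\,,\qquad \{v_{Ii},\rho_I[f]\}=-\frac{1}{a_I}\partial_if\,,\qquad \{q_{Iij},\rho_I[f]\}=f\,Q_{Iij}\,,
\end{equation}
where
\begin{equation}\label{Q}
Q_{Iij}=\frac{2\cR_I}{a_I^2\rho_I}\,K_{Iij}+\frac{1}{a_I}\big(\nabla_{i}v_{Ij}+\nabla_{j}v_{Ii}\big)
\end{equation}
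and $\nabla$ is compatible with $\gamma_I$. The first relation is that of Brown and Kucha\v{r}~\cite{BK}. All three are derived in appendix~\ref{brackets}.

Since different sectors commute, the first relation gives
\begin{equation}\label{cc}
\{\chi_I[f],\chi_J[\tilde f]\}=0\,.
\end{equation}
Next we insert~\eqref{flow} into~\eqref{dH} and find $\{\cH,\rho_I[f]\}=-B^i\partial_if+f\,s_I^{ij}Q_{Iij}$. The derivative term is the same for all $I$ and cancels in the differences $\chi_I$,
\begin{equation}\label{Hc}
\{\cH,\chi_I[f]\}=f\,\psi_I\,,\qquad \psi_I\equiv s_I^{ij}Q_{Iij}-s_1^{ij}Q_{1ij}\,.
\end{equation}
The bracket of $\cH$ with itself is also computed in appendix~\ref{brackets}. On the surface $\chi_I=0$ it is
\begin{equation}\label{HH}
\{\cH[f],\cH[\tilde f]\}=\int\dd^3x\,\sigma^{ij}\cD_j\,(f\partial_i\tilde f-\tilde f\partial_if)\,.
\end{equation}
This is the bracket of general relativity, with the spatial part of the matter metric $G$ as structure function. Finally, $\cD_i$ generates spatial diffeomorphisms of all canonical variables, so its bracket with any of the constraints is a Lie derivative of that constraint.

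Let $\approx$ denote equality on the constraint surface. Evolution with~\eqref{hamred} gives
\begin{equation}
\dot\cD_i\approx0\,,\qquad \dot\cH\approx\sum_{I\geq2}\xi_I\psi_I\,,\qquad \dot\chi_I\approx-N\psi_I\,.
\end{equation}
Consistency therefore requires the $\cN-1$ further constraints $\psi_I=0$, which involve only canonical variables.

To see whether the procedure ends here, apply the Jacobi identity to $\cH$, $\chi_I[f]$ and $\chi_J[\tilde f]$. With~\eqref{cc} and~\eqref{Hc} it gives the pointwise relation
\begin{equation}
f\,\{\psi_I,\chi_J[\tilde f]\}=\tilde f\,\{\psi_J,\chi_I[f]\}\,.
\end{equation}
Choosing $f=1$ near a given point shows that
\begin{equation}\label{Delta}
\{\psi_I,\chi_J[\tilde f]\}=\Delta_{IJ}\,\tilde f\,,
\end{equation}
where $\Delta_{IJ}$ is a symmetric matrix of local functions and no derivative acts on $\tilde f$. Our last condition is:
\begin{itemize}
\item[(R3)] The $(\cN-1)\times(\cN-1)$ matrix $\Delta$ is invertible.
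\end{itemize}
The equations
\begin{equation}
0=\dot\psi_I\approx\{\psi_I,\cH[N]\}+\sum_{J\geq2}\Delta_{IJ}\,\xi_J
\end{equation}
then determine $\xi_J=\xi_J(N)$, and no more constraints arise.

By~\eqref{cc} and~\eqref{Delta}, the matrix of brackets among $\chi_I$ and $\psi_I$ has a vanishing $\chi\chi$ block and invertible off-diagonal blocks. These $2(\cN-1)$ constraints are thus independent and second class. The combination $\cH[N]+\sum_J\chi_J[\xi_J(N)]$ and the three $\cD_i$ commute weakly with all constraints and are first class. The number of degrees of freedom in addition to those of the matter is
\begin{equation}\label{count}
\tfrac12\big[12\,\cN-2\cdot4-2(\cN-1)\big]=2+5(\cN-1)\,.
\end{equation}
We conclude that, wherever (R1)--(R3) hold, the theory~\eqref{act} has no Boulware-Deser mode. No expansion in the fields or in the matter source has been made, and the parameters $m_I$ and $\Lambda_I$ were arbitrary.

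\section{Proportional backgrounds and mass eigenstates}\label{prop}

We now show that the ghost-free theory retains the degeneracy with general relativity found in~\cite{SM}, for any $\cN$ and at every order. Afterwards we check the regularity conditions.

\subsection{Splitting the action}

Define the constants
\begin{equation}\label{consts}
\frac{1}{\MP^2}=\sum_I\frac{a_I^2}{m_I^2}\,,\qquad c_I=\frac{a_I\MP^2}{m_I^2}\,,\qquad w_I=a_Ic_I\,.
\end{equation}
They satisfy $w_I>0$, $\sum_Iw_I=1$ and $m_I^2c_I^2=w_I\MP^2$. In this section we impose the $\cN-1$ conditions
\begin{equation}\label{tune}
c_1^2\Lambda_1=\ldots=c_\cN^2\Lambda_\cN\equiv\Lambda_0\,.
\end{equation}
For $\cN=2$, the ratio $c_2/c_1$, the Planck mass and the single condition agree with those of~\cite{SM}. We change variables from the $e_I$ to $u$ and matrices $X_I$ through
\begin{equation}\label{X}
e_I=c_I(1+X_I)\,u\,,\qquad \sum_Iw_IX_I=0\,.
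\end{equation}
This is exact and invertible, the second equation being the definition of $u$. Let $S_L[u]=\frac12\MP^2\int\dd^4x\sqrt{-G}\,(R(G)-2L)$ denote the Einstein-Hilbert action with cosmological constant $L$. The $I$th term of the sum in~\eqref{act} equals $w_IS_{\Lambda_0}[(1+X_I)u]$. Therefore
\begin{equation}\label{split}
S=S_\Lambda[u]+S_\mathrm{m}[G,\phi]+S_X[u,X]\,,\qquad \Lambda=\Lambda_0+\frac{\lambda}{\MP^2}\,,
\end{equation}
where
\begin{equation}\label{SX}
S_X=\sum_Iw_I\Big(S_{\Lambda_0}\big[(1+X_I)u\big]-S_{\Lambda_0}[u]\Big)\,.
\end{equation}
The first two terms of~\eqref{split} are general relativity. The third contains no matter fields and vanishes at $X_I=0$. Its part linear in the $X_I$ depends only on $\sum_Iw_IX_I$ and vanishes as well, for arbitrary $u$.

Consequently $X_I=0$ solves the $X_I$ equations identically, and the remaining equations reduce to the matter equations and
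\begin{equation}\label{einstein}
\mathcal{G}_{\mu\nu}(G)+\Lambda G_{\mu\nu}=\frac{1}{\MP^2}T_{\mu\nu}\,.
\end{equation}
Every solution of general relativity thus gives a proportional solution $e_I=c_Iu$.

\subsection{Perturbations}

Expand around any such solution. If the $X_I$ vanish up to some order, their equation at the next order is the homogeneous linearized one, because every term of $S_X$ is at least quadratic in them. They are therefore never sourced, and $G$ and $\phi$ follow the perturbation theory of general relativity. Equivalently, no vertex has exactly one massive leg. Tree amplitudes without external massive legs are those of general relativity, and those with exactly one vanish.

To identify the fields $X_I$, convert their indices with $u$. The metric of $(1+X_I)u$ is $G_{\mu\nu}+h_{I\mu\nu}+X_I{}^\rho{}_\mu X_{I\rho\nu}$, with $h_{I\mu\nu}=2X_{I(\mu\nu)}$. We write $S_{\Lambda_0}[u]=S_\Lambda[u]+\lambda\int\det u$ and use $\delta S_\Lambda/\delta G_{\mu\nu}=-\frac12\sqrt{-G}\,T^{\mu\nu}$ on the background. The quadratic part of~\eqref{SX} is then
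\begin{equation}\label{quad}
S_X^{(2)}=\sum_Iw_I\bigg(S^{(2)}_\Lambda[h_I]+\frac12\int\dd^4x\sqrt{-G}\,\Big[\lambda\big((\Tr X_I)^2-\Tr X_I^2\big)-T^{\mu\nu}X_I{}^\rho{}_\mu X_{I\rho\nu}\Big]\bigg)\,.
\end{equation}
Here $S^{(2)}_\Lambda[h]$ is the term quadratic in $h$ of the Einstein-Hilbert action for $G+h$. The background source enters~\eqref{quad}, but matter fluctuations do not. The corresponding action in the metric formulation, for $\cN=2$ and a scalar source, is given in~\cite{KLLR}.

For $T^{\mu\nu}=0$ the square bracket equals
\begin{equation}
-\frac{\lambda}{4}\big(h_{I\mu\nu}h_I^{\mu\nu}-(h_I{}^\mu{}_\mu)^2\big)+\lambda X_{I[\mu\nu]}X_I^{[\mu\nu]}\,.
\end{equation}
The antisymmetric parts vanish by their own equations. Solving $\sum_Iw_Ih_I=0$ in a basis orthonormal with respect to the weights $w_I$ leaves $\cN-1$ Fierz-Pauli fields. Their kinetic terms have the standard sign and their common mass is
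\begin{equation}
m_\mathrm{FP}^2=\frac{\lambda}{\MP^2}\,.
\end{equation}
The quantities $\MP$, $\Lambda$ and $m_\mathrm{FP}$ can be chosen independently.

\subsection{Regularity}\label{regular}

Consider a spatially flat Friedmann solution of~\eqref{einstein} in comoving slicing, with scale factor $r$, proper-time derivative $\dot r$, energy density $\varepsilon$ and pressure $p$. Here $v_{Ii}=0$ and $\bar e_I=r_I1$ with $r_I=c_Ir$. Condition (R1) holds if $\lambda+\varepsilon>0$.

Since $U_i=0$, the derivative~\eqref{Bs} is $s^{ij}=\partial H/\partial\sigma_{ij}=\frac12r(\lambda-p)\delta^{ij}$. Put $O_I=\exp\omega_I$ and $\bar\omega=\sum_Iw_I\omega_I$. To second order, $q=r^2\big(1+\sum_Iw_I\omega_I^2-\bar\omega^2\big)$, so
\begin{equation}
\delta\cH=\tfrac12\,r^3(\lambda-p)\sum_Iw_I\Tr(\omega_I-\bar\omega)^2\,.
\end{equation}
This form is definite on relative rotations for $p\neq\lambda$, which gives (R2).

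To obtain $\Delta$, take constants $f_I$ with $\sum_{I\geq1}f_I=0$. By~\eqref{Hc} and~\eqref{Delta}, $\sum_{I,J\geq2}\Delta_{IJ}f_If_J$ is the second derivative of $\cH$ along the flow generated by $\sum_I\rho_I[f_I]$. For $v_{Ii}=0$ this flow leaves the matter variables and the $\rho_I$ fixed, and evolves sector $I$ with $\cR_I$ and the lapse $-f_I/a_I$. Denoting evolution with unit lapse by a prime, the vacuum evolution equation is
\begin{equation}
2r_Ir_I''=\Lambda_Ir_I^2-r_I'^2\,.
\end{equation}
On the background $r_I'=\dot r$. The first derivative of $r=\sum_Ia_Ir_I$ along the flow is thus $-\dot r\sum_If_I=0$, and the second is $\sum_If_I^2r_I''/a_I$. With $\partial H/\partial r=3r^2(\lambda-p)$ we find
\begin{equation}\label{DeltaFRW}
\sum_{I,J\geq2}\Delta_{IJ}f_If_J=\frac32\,r^3(\lambda-p)\Big(\Lambda-m_\mathrm{FP}^2-\frac{\dot r^2}{r^2}\Big)\sum_{I\geq1}\frac{f_I^2}{w_I}\,.
\end{equation}
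All three conditions are therefore satisfied if, for instance,
\begin{equation}
m_\mathrm{FP}^2>\max(\Lambda,0)\,,\qquad \varepsilon\geq0\,,\qquad p<m_\mathrm{FP}^2\MP^2\,.
\end{equation}
This includes flat space, and pressureless matter of any density. The conditions are open, so they also hold for all sufficiently close data without any symmetry, and for nearby parameters that violate~\eqref{tune}.

Equation~\eqref{DeltaFRW} provides a check of the constraint analysis. In de Sitter space the large parenthesis equals $\frac23\Lambda-m_\mathrm{FP}^2$. It vanishes precisely at the Higuchi bound~\cite{Hig}, where the scalar constraints of linear Fierz-Pauli theory are known to become first class.

\section{Other bimetric potentials}\label{converse}

We return to $\cN=2$, replace $\lambda\det u$ by the general potential~\eqref{genpot}, and assume that~\eqref{rankone} holds for no value of $\lambda$. The matter is a free massless scalar. We will show that, on an open set, the equations of the nondynamical fields imply only four conditions on the canonical variables.

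The nondynamical fields are the eight lapses and shifts, collectively called $\mathsf{N}$, and the six parameters $\omega_{AB}$ of a Lorentz transformation of $\ell$. The Einstein-Hilbert terms are linear in $\mathsf{N}$ and independent of $\omega$. The rest of the Hamiltonian density is $\cU=V-u_0\cdot P$, where $P$ now contains only the scalar. It is also linear in $\mathsf{N}$. The Hessian in the fourteen variables is therefore
\begin{equation}\label{hess}
\begin{pmatrix}0&\mathsf{B}^\tp\\ \mathsf{B}&\mathsf{D}\end{pmatrix}\,,\qquad \mathsf{B}=\frac{\partial^2\cU}{\partial\omega\,\partial\mathsf{N}}\,,\qquad \mathsf{D}=\frac{\partial^2\cU}{\partial\omega\,\partial\omega}\,.
\end{equation}
At a given point the $\mathsf{N}$ equations can be met by choosing the values of $\cR_I$ and $\cR_{Ii}$, so we only need to solve $\partial\cU/\partial\omega=0$.

On any solution, $\mathsf{B}$ annihilates the four directions $\delta(e_0,\ell_0)=(e_\mu,\ell_\mu)$, which reflect general covariance. For $\mu=0$ this is the equation $\partial\cU/\partial\omega=\mathsf{B}\mathsf{N}=0$. For $\mu=i$ it holds because replacing $(e_0,\ell_0)$ by $(e_i,\ell_i)$ turns $\cU$ into $H_i$, which is independent of $\omega$. Since the $u_\mu$ form a basis, a complement of these directions consists of the variations with $\delta u_0=0$,
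\begin{equation}\label{ydir}
\delta e_0=b\,y\,,\qquad \delta\ell_0=-a\,y\,,
\end{equation}
where $y$ is a Lorentz vector.

Now choose, at one point and with no sum over $A$,
\begin{equation}\label{conf}
e^A=\frac{u^A}{a+bx_A}\,,\qquad \ell^A=\frac{x_Au^A}{a+bx_A}\,,\qquad T^A{}_B=-\tau_A\delta^A_B\,,\qquad \dd t=\sum_At_Au^A\,.
\end{equation}
Here $\tau_A=(\varepsilon,-\varepsilon,-\varepsilon,-\varepsilon)$ with $\varepsilon>0$ describes a scalar gradient along $u^0$. We fix a timelike $t_A$ with all four components nonzero. Appendix~\ref{vari} shows that~\eqref{conf} solves $\partial\cU/\partial\omega=0$ and that
\begin{equation}\label{mixed}
\delta_y\delta_\omega\,\cU=-ab\,\det u\sum_{A\neq B}(M_{AB}+\tau_A)\,t^A\omega_{AB}\,y^B\,.
\end{equation}
In this formula $M_{AB}=M(x_C,x_D)$, where $C,D$ are the two indices different from $A,B$, and
\begin{equation}\label{M}
M(x,x')=\frac{\beta_1+\beta_2(x+x')+\beta_3xx'}{ab\,(a+bx)(a+bx')}\,.
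\end{equation}
The function $M$ is constant if and only if~\eqref{rankone} holds. By assumption it is a nonconstant symmetric rational function. We can thus pick $c>0$ with $M(c,c)\neq0$, and $x_A$ arbitrarily close to $c$ with $M_{01}\neq M_{02}$. We also take $\varepsilon$ small.

Put $z_A=y^A/t^A$. The direction~\eqref{ydir} lies in the kernel of $\mathsf{B}$ if and only if
\begin{equation}
z_B(M_{AB}+\tau_A)=z_A(M_{AB}+\tau_B)\qquad\text{for all }A\neq B\,.
\end{equation}
The spatial pairs give $z_1=z_2=z_3$. The pairs $(0,1)$ and $(0,2)$ then form a linear system for $z_0$ and $z_1$ whose determinant is, up to sign, $2\varepsilon(M_{01}-M_{02})\neq0$. Hence $y=0$ and the kernel of $\mathsf{B}$ is four-dimensional.

It remains to exclude null vectors of~\eqref{hess} with $\delta\omega\neq0$. Any null vector obeys $\mathsf{B}^\tp\delta\omega=0$ and $\mathsf{B}\,\delta\mathsf{N}+\mathsf{D}\,\delta\omega=0$, and thus $\delta\omega^\tp\mathsf{D}\,\delta\omega=0$. In the limit $x_A=c$, $\varepsilon=0$, equation~\eqref{mixed} shows that the kernel of $\mathsf{B}^\tp$ consists of the rotations, $t^A\omega_{AB}=0$. In the same limit $\mathsf{D}$ is a nonzero multiple of the form $\Tr\,\omega^2$, see~\eqref{Dform}, and this is definite on rotations. By continuity and compactness of the unit sphere, $\mathsf{D}$ stays definite on the kernel of $\mathsf{B}^\tp$ close to the limit. Therefore $\delta\omega=0$.

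The Hessian thus has rank ten at~\eqref{conf} and on all nearby solutions. There, ten equations determine ten nondynamical fields, and only the four constraints of general covariance remain. There is no analogue of $\chi_2$, so the Boulware-Deser mode is present. Together with section~\ref{constraints}, this shows that~\eqref{rankone} is necessary and sufficient for the composite vielbein coupling to preserve the bimetric constraint.

\section{Discussion}\label{discussion}

We have shown that matter can couple exclusively to the massless field of a bimetric or multi-vielbein theory without exciting the Boulware-Deser ghost. The condition is that the vielbeins interact with each other through the same combination $u$ that appears in the matter action. All Einstein-Hilbert sectors then see one and the same energy-momentum vector $P$, and comparing its norm between sectors gives the constraints. Relative to~\cite{SM}, the cost is the use of unconstrained vielbeins and two further relations among the $\beta_n$. In return, the degeneracy with general relativity holds in a theory with the correct nonlinear number of degrees of freedom. In particular, for bosonic matter the higher-order terms of~\cite{LSM} are not needed to remove the ghost.

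The relations~\eqref{rankone} and~\eqref{tune} are both preserved by a change in the vacuum energy of the matter, which only shifts $\lambda$. Such a change moves $m_\mathrm{FP}^2$ and $\Lambda$ by the same amount. One may also give each metric $g_I$ a separate minimally coupled bosonic sector. Including it in $\cR_I$ and $\cR_{Ii}$ preserves~\eqref{dirac}, so section~\ref{constraints} is unchanged, although such matter will generally source the massive fields.

Our results have several limits. The count~\eqref{count} applies where (R1)--(R3) hold, and we have not shown that time evolution keeps arbitrary data in this region. Equation~\eqref{DeltaFRW} shows that the constraints degenerate when a cosmological pressure reaches $m_\mathrm{FP}^2\MP^2$. As in ordinary bimetric theory, the absence of the Boulware-Deser mode does not imply that the remaining modes are stable on every background or that the initial value problem is well posed. The analysis is classical and does not address strong coupling or curvature terms generated by loops. Finally, fermions couple to the spin connection of $u$, which contains derivatives of the Lorentz frames. They lie outside the class defined in section~\ref{review}, and it remains open whether they can be included.

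\appendix

\section{Poisson brackets}\label{brackets}

We first consider a single Einstein-Hilbert sector and drop the label $I$. Indices of $\cR_i$ and $v_i$ are raised with $\gamma^{ij}$. Let $F$ be a function of $\cR$, $\cR_i$ and $\gamma_{ij}$ without further derivatives, which may depend explicitly on position. Denote its partial derivatives by $F_\perp$, $F^i$ and $F^{ij}$. In $\{F[f],F[\tilde f]\}$, terms with no derivative on $f$ or $\tilde f$ cancel by antisymmetry. The others follow from~\eqref{dirac},
\begin{align}
\{F[f],F[\tilde f]\}&=\int\dd^3x\,Z^i\,(f\partial_i\tilde f-\tilde f\partial_if)\,,\nn\\
Z^i&=F_\perp^2\cR^i+F^i\big(\cR F_\perp+\cR_jF^j\big)+2F^{ik}\gamma_{kj}F^j\,.\label{Z}
\end{align}
The four terms come from $\{\cR,\cR\}$, $\{\cR_i,\cR\}$, $\{\cR_i,\cR_j\}$ and $\{\gamma_{ik},\cR_j\}$, respectively.

Now express $F$ through $\rho$, $v_i$ and $q_{ij}$, with partial derivatives $F_\rho$, $F_v^i$ and $F_q^{ij}$. From~\eqref{rho} and~\eqref{vq},
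\begin{equation}\label{drho}
\frac{\partial\rho}{\partial\cR}=\frac{\cR}{a^2\rho}\,,\qquad \frac{\partial\rho}{\partial\cR_i}=\frac{v^i}{a}\,,\qquad \frac{\partial\rho}{\partial\gamma_{ij}}=\frac{\rho}{2}v^iv^j\,.
\end{equation}
With the abbreviations $C^i=F_v^i+2F_q^{ij}v_j$ and $\alpha=F_\rho-C^iv_i/\rho$, the chain rule gives
\begin{equation}
F_\perp=\frac{\alpha\cR}{a^2\rho}\,,\qquad F^i=\frac{\alpha v^i}{a}-\frac{C^i}{a\rho}\,,\qquad F^{ij}=F_q^{ij}+\frac{\alpha\rho}{2}v^iv^j\,.
\end{equation}
Moreover $\cR^i=-a\rho v^i$ and $\cR^2=a^2\rho^2(1+v^jv_j)$, which implies $\cR F_\perp+\cR_jF^j=\rho F_\rho$. Substituting into~\eqref{Z},
\begin{align}
aZ^i={}&\alpha\rho\, v^i\Big[-\alpha(1+v^jv_j)+F_\rho+\alpha v^jv_j-\frac{C^jv_j}{\rho}\Big]\nn\\
&-F_\rho C^i+2F_q^{ik}\Big(\alpha v_k-\frac{\gamma_{kj}C^j}{\rho}\Big)\,.
\end{align}
The square bracket vanishes by the definition of $\alpha$, and the second line yields
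\begin{equation}\label{Z2}
Z^i=-\frac1a\Big[F_\rho F_v^i+\frac2\rho\,F_q^{ik}q_{kj}\big(F_v^j+2F_q^{jl}v_l\big)\Big]\,.
\end{equation}

For $F=\rho$ we get $Z^i=0$, which is the first relation in~\eqref{flow}. Since $\rho$ is a scalar density,~\eqref{dirac} gives $\{\cR_i,\rho[f]\}=\rho\,\partial_if$, and the second relation follows. For the third,~\eqref{dirac} and~\eqref{drho} give
\begin{equation}
\{\gamma_{ij},\rho[f]\}=\frac{2f\cR}{a^2\rho}K_{ij}+\frac1a\big(\nabla_i(fv_j)+\nabla_j(fv_i)\big)\,.
\end{equation}
Adding $\{v_iv_j,\rho[f]\}=-(v_i\partial_jf+v_j\partial_if)/a$ cancels the derivatives of $f$ and leaves $fQ_{ij}$ as in~\eqref{Q}.

We restore the labels to prove~\eqref{HH}, so that $q$ again denotes the matrix in~\eqref{Uq}. The full bracket is the sum of the brackets in the $\cN$ gravitational sectors and in the matter sector, each taken with the other variables fixed. By~\eqref{dH}, in sector $I$ the function $F=\cH$ has
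\begin{equation}
F_\rho=-\kappa\,\delta_{I1}\,,\qquad F_v=a_IB\,,\qquad F_q=s_I\,.
\end{equation}
Equation~\eqref{sI} and its transpose imply $s_Iq_I=a_Is\,\bar u^\tp\bar e_I$ and $s_Iq_Is_I=a_I^2\,sqs$. Setting $\rho_I=\rho_1$ in~\eqref{Z2} and summing, we find in matrix notation
\begin{equation}\label{sumZ}
\sum_IZ_I=\kappa B-\frac{2}{\rho_1}\sum_Ia_I\big(s\,\bar u^\tp\bar e_IB+2\,sqs\,v_I\big)=\kappa B-\frac{2}{\rho_1}\,sq\,(B+2sU)\,.
\end{equation}
Because $q=\sigma+UU^\tp$, the vector $B+2sU$ is the derivative of $H-\rho_1\kappa$ with respect to $U$ at fixed $\sigma$,
\begin{equation}
B+2sU=-\frac{\rho_1}{\kappa}\,\sigma^{-1}U\,.
\end{equation}
Using $q\,\sigma^{-1}U=\kappa^2U$, equation~\eqref{sumZ} becomes
\begin{equation}
\sum_IZ_I=\kappa\,(B+2sU)=-\rho_1\,\sigma^{-1}U\,.
\end{equation}
The matter sector contributes $\sigma^{ij}H_j$ by~\eqref{matalg}. The total is $\sigma^{ij}(H_j-\rho_1U_j)$, which by~\eqref{mom} equals $\sigma^{ij}\cD_j$ when $\chi_I=0$. This proves~\eqref{HH}.

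\section{Variations of the general potential}\label{vari}

Here we derive the expressions used in section~\ref{converse}. Write $e=\hat e\,u$ and $\ell=\hat\ell\,u$, with $u$ held at its value in~\eqref{conf}. Let $\langle\cdot\rangle$ be the linear map on polynomials in a formal variable $\zeta$ defined by $\langle\zeta^n\rangle=\beta_n$. Then
\begin{equation}
V=\det u\;\langle\det\Phi\rangle\,,\qquad \Phi=\hat e+\zeta\hat\ell\,.
\end{equation}
On~\eqref{conf}, $\Phi$ is diagonal with entries $d_A=(1+\zeta x_A)/(a+bx_A)$. Denoting the row vector $t_A$ by $t^\tp$, its variations are
\begin{equation}
\delta_\omega\Phi=\zeta\,\omega\hat\ell\,,\qquad \delta_y\Phi=(b-a\zeta)\,y\,t^\tp\,,\qquad \delta_y\delta_\omega\Phi=-a\zeta\,\omega y\,t^\tp\,.
\end{equation}
The matrix $\omega^A{}_B$ has vanishing diagonal, so $\Tr(\Phi^{-1}\delta_\omega\Phi)=0$ and $\delta_\omega V=0$. The mixed variation is
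\begin{align}
\delta_y\delta_\omega\det\Phi&=\det\Phi\;\Tr\big(\Phi^{-1}\delta_y\delta_\omega\Phi-\Phi^{-1}\delta_y\Phi\,\Phi^{-1}\delta_\omega\Phi\big)\nn\\
&=-\zeta\sum_{A\neq B}\frac{\det\Phi}{d_Ad_B}\Big(a\,d_B+\frac{(b-a\zeta)x_B}{a+bx_B}\Big)\,t^A\omega_{AB}\,y^B\,.
\end{align}
The parenthesis in the last line equals one. Furthermore $\langle\zeta\det\Phi/(d_Ad_B)\rangle=\langle\zeta d_Cd_D\rangle=ab\,M_{AB}$. This gives the terms with $M_{AB}$ in~\eqref{mixed}.

The derivative of the matter Hamiltonian at fixed momenta is minus that of the Lagrangian at fixed velocities, so $\partial(-u_0\cdot P)/\partial u^A_\mu=-\det u\;T^\mu{}_A$. Hence
\begin{equation}
\delta_\omega(-u_0\cdot P)=-b\,\det u\;T^\mu{}_A\,\omega^A{}_B\,\ell^B_\mu\,,
\end{equation}
which vanishes on~\eqref{conf} because $T$ and $\hat\ell$ are diagonal. The variation~\eqref{ydir} leaves $u$ and $T$ unchanged and acts only on $\ell^B_0$. The $\mu=0$ component of $T^\mu{}_A$ is $-\tau_At_A$, which gives the terms with $\tau_A$ in~\eqref{mixed}.

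Finally, for $x_A=c$ and $\varepsilon=0$ we have $\cU=\det e\,\langle\det(1+\zeta c\exp\omega)\rangle$. Expanding the determinant gives $(1+\zeta c)^4+\frac12\zeta c\,(1+\zeta c)^2\,\Tr\,\omega^2+O(\omega^3)$. Therefore
\begin{equation}\label{Dform}
\omega^\tp\mathsf{D}\,\omega=c\,\det e\,\big(\beta_1+2c\beta_2+c^2\beta_3\big)\,\Tr\,\omega^2\,,
\end{equation}
and the coefficient is nonzero when $M(c,c)\neq0$.

\end{document}
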